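\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Int}{Int}

\title{The Complexity of $L(3n,1)$ via Signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Hobkirk and Spreer that the lens space $L(3n,1)$, $n\geq 2$, has triangulation complexity $3n-3$. We cut the spine dual to a minimal triangulation along its canonical $\Z_3$-folded surface and associate an integer with what remains. A signature computation bounds this integer from below, and an Euler characteristic count bounds it from above. The argument needs neither the value of the $\Z_3$-Thurston norm nor the classification of edges of degree four and five. It also determines the complexity of $L(3n,2)$ for odd $n$.
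\end{abstract}

\section{Introduction}

How many tetrahedra are needed to build a given closed $3$-manifold $M$ by gluing faces in pairs? The answer is the \emph{triangulation complexity} $c(M)$. Any triangulation bounds it from above, and computer censuses settle the smallest cases. The difficulty is to find lower bounds that are sharp for infinitely many manifolds.

For lens spaces the expected answer is known. Matveev \cite{Matveev} and Jaco and Rubinstein \cite{JRlayered} conjectured that no triangulation is smaller than the minimal layered one. For $L(p,1)$, $p\geq4$, this predicts complexity $p-3$. Cha \cite{Cha} used $\rho$-invariants to prove a lower bound that is linear in $p$, with a very small constant. Lackenby and Purcell \cite{LP} determined the complexity of all lens spaces up to a universal factor.

Exact values were first obtained by Jaco, Rubinstein and Tillmann \cite{JRT}. They settled $L(p,1)$ for even $p$ by studying a canonical surface dual to a $\Z_2$-cohomology class. See \cite{JRST,Nakamura} for later developments. Hobkirk and Spreer \cite{HS} recently carried this method over to $\Z_3$-classes, which are represented by folded surfaces \cite{Turaev,Hobkirk}, and proved the following result.

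\begin{theorem}[Hobkirk--Spreer]\label{thm:main}
For every integer $n\geq 2$ we have $c(L(3n,1))=3n-3$.
\end{theorem}

Their proof has two substantial parts. The first is the main theorem of \cite{Hobkirk}, which finds the largest Euler characteristic of a non-separating $\Z_3$-folded surface in $L(3n,1)$ by extending the cut-and-paste method of Bredon and Wood \cite{BW}. The second is a weighted count of edges. It requires the models of edges of degree at most five, a sequence of $(4-4)$-moves, and a case analysis of the subcomplex of tetrahedra missed by the surface.

In this article we prove Theorem~\ref{thm:main} without either part, and without using any result of \cite{Hobkirk} or \cite{HS}. The lower bound rests on two standard results: the Atiyah--Patodi--Singer signature formula with its evaluation on lens spaces, and the fact that a minimal triangulation has one vertex and no edge of degree less than three. The same proof gives more. We write $\rho(M,\varphi)$ for the $\rho$-invariant recalled in Section~\ref{sec:background}.

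\begin{theorem}\label{thm:general}
Let $M=L(3n,q)$ with $n\geq2$, and let $0\neq\varphi\in H^1(M;\Z_3)$. Then
\[
c(M)\geq 3\left\lceil \frac{3|\rho(M,\varphi)|-1}{4}\right\rceil .
\]
Moreover, $c(L(3n,2))=3(n-1)/2$ for every odd $n\geq3$.
\end{theorem}

We are not aware of an earlier determination of the complexity of this second family.

\paragraph{Structure of this paper} Section~\ref{sec:background} states the results we quote and defines the integer $r$ on which the argument turns. Theorems~\ref{thm:main} and~\ref{thm:general} are proved together in Section~\ref{sec:proof}. Section~\ref{sec:future} lists two open questions.

\paragraph{The origins of this article} Dividing the edges into even and odd ones, and counting degrees of even edges, is the method of \cite{JRT}. The canonical $\Z_3$-folded surface, its connectedness, the four types of tetrahedra and the distinction between straight and twisted singular circles come from \cite{Hobkirk,HS}. Our spaces $V_\pm$ are a homological version of the compression discs that \cite{HS} sorts according to the side of the surface on which they lie.

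Pushing a surface into a $4$-manifold to compute a signature is a classical device in knot theory and in the study of involutions; see \cite{CG,HJ}. Levine, Ruberman and Strle \cite{LRS} used $\rho$-invariants to bound the genus of non-orientable surfaces, and their use as lower bounds for complexity is due to Cha \cite{Cha}. What we add is the integer $r$ and the three inequalities \eqref{eq:three} that it satisfies.

\subsection*{AI declaration}

This article, including its proofs, was written by an AI system. No step relies on a computer calculation.

\section{Triangulations, $\Z_3$-folded surfaces and $\rho$-invariants}\label{sec:background}

Triangulations are generalised ones, so two faces of the same tetrahedron may be glued together. The \emph{degree} of an edge is the number of tetrahedron edges identified to form it. A triangulation of $M$ is \emph{minimal} if it has $c(M)$ tetrahedra. Homology has complex coefficients unless others are shown.

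The layered solid torus $\mathcal S(1,k+1,k+2)$ has $k$ tetrahedra. Folding its boundary along the edge of weight $k+1$ gives $L(k+3,1)$, and folding along the edge of weight $1$ gives $L(2k+3,k+1)\cong L(2k+3,2)$; see \cite[\S\S2.3--2.5]{JRT}. Hence
\begin{equation}\label{eq:upper}
c(L(k+3,1))\leq k \quad\text{and}\quad c(L(2k+3,2))\leq k \qquad (k\geq1).
\end{equation}

The following theorem is due to Jaco and Rubinstein \cite{JR0}; see \cite[\S2.2 and Proposition~8]{JRT} for this formulation.

\begin{theorem}\label{thm:JR}
Let $M$ be a closed, orientable, irreducible $3$-manifold other than $S^3$, $\mathbb{R}P^3$, $L(3,1)$ and $L(4,1)$. A minimal triangulation of $M$ has one vertex and has no edge of degree one or two.
\end{theorem}

From now on we fix $M=L(3n,q)$ with $n\geq2$, a non-zero class $\varphi\in H^1(M;\Z_3)$, and a minimal triangulation $\mathcal T$ of $M$ with $T$ tetrahedra.

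Let $P$ be the \emph{dual spine}, that is, the $2$-skeleton of the cell decomposition dual to $\mathcal T$. It has one face for each edge of $\mathcal T$. Since $\mathcal T$ has one vertex, $M$ is obtained from $P$ by attaching a single $3$-cell, and the cellular boundary of this cell is zero. Thus, for $j\leq2$, any subcomplex $X\subset P$ and any coefficient group,
\begin{equation}\label{eq:spine}
H_j(P)\cong H_j(M) \quad\text{and}\quad H_j(P,X)\cong H_j(M,X).
\end{equation}

\begin{definition}[The canonical $\Z_3$-folded surface]
Each edge of $\mathcal T$ is a loop. Call it, and the dual face of $P$, \emph{even} if $\varphi$ vanishes on it and \emph{odd} otherwise. Let $X\subset P$ be the union of the closed odd faces.

The corners of each tetrahedron can be labelled by elements of $\Z_3$, uniquely up to a common shift, so that $\varphi$ takes each edge to the difference of the labels at its ends. The tetrahedron has \emph{type} $1$, $2$, $3$ or $4$ if the labels occur with multiplicities $(2,2)$, $(3,1)$, $(4)$ or $(2,1,1)$, respectively. Within it, $X$ separates corners with different labels. We co-orient $X$ from label $i$ towards label $i+1$.

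Thus $X$ is a co-oriented surface except along a link $\Sing(X)$, where three sheets meet (see Table~\ref{tab:types}), and $\varphi$ counts intersections with $X$ modulo $3$. Going once around a component of $\Sing(X)$ rotates the three sheets. The component is \emph{straight} if this rotation is trivial and \emph{twisted} otherwise. Let $s$ be the number of twisted components.
\end{definition}

\begin{definition}[The cut spine and the integer $r$]
Put $I=[-1,1]$. Let $\nu$ be a tubular neighbourhood of $\Sing(X)$ and let $F=X\setminus\Int(\nu)$, a compact oriented surface. Take a thin regular neighbourhood $Y=\nu\cup(F\times I)$ of $X$ that meets $P$ in a regular neighbourhood of $X$. Its exterior $N=M\setminus\Int(Y)$ has two disjoint copies $F_\pm=F\times\{\pm1\}$ of $F$ in its boundary. Set
\[
P_0=P\cap N,\qquad \Gamma=P\cap\partial N,\qquad \Gamma_\pm=P\cap F_\pm .
\]
These are described in Table~\ref{tab:types}. For type $4$, observe that the region around the even edge lies on the positive side of one sheet and on the negative side of another. Define
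\[
V=H_2(P_0,\Gamma),\qquad V_\pm=H_2(P_0,\Gamma_\pm),\qquad r=\dim V-\dim V_+-\dim V_- .
\]
By excision, $V\cong H_2(P,X)$ is the space of linear combinations of even faces whose boundary lies in $X$. Each arc of $\Gamma$ borders just one face, and does so once. So $V_\pm$ is the subspace of combinations that use only faces meeting $\partial N$ inside $F_\pm$.
\end{definition}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{cclll}
\toprule
Type & Even edges & $X$ & $P_0$ & $\Gamma$\\
\midrule
1 & 2 & quadrilateral & two discs & an arc in each of $F_+$, $F_-$\\
2 & 3 & triangle & tripod${}\times I$ & a tripod in $F_+$ or in $F_-$\\
3 & 6 & empty & cone on $K_4$ & empty\\
4 & 1 & tripod${}\times I$ & one disc & an arc from $F_+$ to $F_-$\\
\bottomrule
\end{tabular}
\caption{The parts of $X$, $P_0$ and $\Gamma$ inside a tetrahedron of each type.}
\label{tab:types}
\end{table}

\begin{lemma}\label{lem:homology}
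The groups $H_2(P_0)$, $H_1(P_0,\Gamma)$ and $H_0(P_0,\Gamma)$ vanish. Moreover $V_+\cap V_-=0$, and inclusion induces an isomorphism $V\cong H_2(N,\partial N)$.
\end{lemma}

\begin{proof}
Since $P$ is $2$-dimensional, $H_2(P_0)$ injects into $H_2(P)=0$. An element of $V_+\cap V_-$ has zero boundary, so it lies in $H_2(P_0)$ and vanishes. Excision and \eqref{eq:spine} give $V\cong H_2(M,X)\cong H_2(N,\partial N)$.

Each component of $X$ supports a non-zero $2$-cycle modulo $3$. These cycles are linearly independent in $H_2(P;\Z_3)\cong\Z_3$, so $X$ is connected. As $H_1(P)=0$, it follows that $H_j(P_0,\Gamma)\cong H_j(P,X)=0$ for $j=0,1$.
\end{proof}

We turn to the $\rho$-invariant. Put $\omega=e^{2\pi i/3}$. A class $\psi\in H^1(W;\Z_3)$ defines a local system $\C_\psi$ with holonomy $\omega^{\psi}$. If $W$ is a compact oriented $4$-manifold, then $\sign_\psi(W)$ denotes the signature of the Hermitian intersection form on $H_2(W;\C_\psi)$. The next statement is a special case of \cite[Theorem~2.4 and Proposition~2.12]{APS}; see \cite{Toffoli} for a recent account.

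\begin{theorem}[Atiyah--Patodi--Singer]\label{thm:APS}
There is a real-valued invariant $\rho(Z,\psi)$ of closed oriented $3$-manifolds $Z$ with a class $\psi\in H^1(Z;\Z_3)$ that has the following properties.
\begin{enumerate}
\item[(a)] It is additive under disjoint union, changes sign with the orientation, and is zero when $\psi=0$.
\item[(b)] If $W$ is a compact oriented $4$-manifold and $\psi\in H^1(W;\Z_3)$, then $\rho(\partial W,\psi)=\sign(W)-\sign_\psi(W)$.
\item[(c)] For $n\geq1$ and $\psi\neq0$,
\[
|\rho(L(3n,q),\psi)|=\frac{2}{3n}\left|\sum_{k=1}^{3n-1}\cot\frac{\pi k}{3n}\,\cot\frac{\pi kq}{3n}\,\sin^2\frac{\pi k}{3}\right| .
\]
\end{enumerate}
\end{theorem}

Applying (b) to $1$-handle attachments shows that $\rho$ is additive under connected sum, and that it vanishes on $S^1\times S^2$ for every $\psi$. In (c), the factor $\sin^2(\pi k/3)$ is $0$ when $3\mid k$ and is $3/4$ for the other $2n$ values of $k$. The identity $\sum_{k=1}^{m-1}\cot^2(\pi k/m)=(m-1)(m-2)/3$ therefore gives
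\begin{equation}\label{eq:rho1}
|\rho(L(3n,1),\psi)|=\frac{(3n-1)(3n-2)-(n-1)(n-2)}{6n}=\frac{4n}{3}-1 .
\end{equation}
For odd $n\geq3$, the identity $\cot\theta\cot2\theta=(\cot^2\theta-1)/2$ then gives
\begin{equation}\label{eq:rho2}
|\rho(L(3n,2),\psi)|=\frac{2n}{3}-1 .
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Overview}

We prove the three inequalities
\begin{equation}\label{eq:three}
s\leq r+1,\qquad |\rho(M,\varphi)|\leq r+\frac s3,\qquad 3r\leq T .
\end{equation}
The first holds because $H_1(M;\Z)$ is cyclic. The second comes from a $4$-manifold obtained by removing a neighbourhood of $X$ from $M\times[-2,2]$. For $L(3n,1)$ these two together give $r\geq n-1$. The third is checked on each component of $P_0$, and it is the only one that uses the degrees of edges.

\subsection{Twisted circles}

\begin{proposition}\label{prop:twisted}
We have $s\leq r+1$.
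\end{proposition}

\begin{proof}
Let $\Lambda=H_2(P,X;\Z)$, so that $V=\Lambda\otimes\C$. Let $\Lambda_0\subset\Lambda$ consist of the combinations that use no face meeting $\Sing(X)$. An even face can meet $\Sing(X)$ only in a type $4$ tetrahedron, and it then meets both $F_+$ and $F_-$. Hence $V_+\oplus V_-\subset\Lambda_0\otimes\C$. The quotient $\Lambda/\Lambda_0$ is torsion-free, so it is generated by at most $r$ elements.

Collapse to a point the part of $X$ outside the tubular neighbourhoods of the twisted circles. The result is a wedge of $s$ spaces, each made of a twisted circle and a disc wrapping three times around it. This gives a surjection $H_1(X;\Z)\to\Z_3^{\,s}$. It kills $\partial\Lambda_0$, because these cycles avoid $\Sing(X)$. Finally, $H_1(X;\Z)/\partial\Lambda$ embeds in $H_1(P;\Z)\cong\Z_{3n}$ and so is cyclic. Thus $\Z_3^{\,s}$ is generated by at most $r+1$ elements.
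\end{proof}

\subsection{The signature inequality}

Consider the $4$-manifold
\[
W=(M\times[-2,2])\setminus\Int(Y\times I),
\]
and write $t$ for the last coordinate. We identify the level $t=0$ with $N$. The boundary of $W$ consists of $M\times\{\pm2\}$ and $\partial(Y\times I)$. The latter contains $F\times\partial(I\times I)$, which we write as $F\times S^1$ and which meets $N$ in $F_+\sqcup F_-$.

Let $\psi\in H^1(W;\Z_3)$ count intersections with $X\times[1,2]$. It equals $\varphi$ on $M\times\{2\}$ and vanishes where $t\leq0$. On $F\times S^1$ it is pulled back from a non-zero class on $S^1$.

\begin{lemma}\label{lem:cobordism}
We have $|\rho(M,\varphi)|\leq|\sign_\psi(W)|+s/3$.
\end{lemma}

\begin{proof}
Cap off $\partial F$ abstractly with a family of discs $E$, and choose a disjoint union $H$ of handlebodies with $\partial H=F\cup E$. Form
\[
W'=W\cup_{F\times S^1}(H\times S^1),
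\]
and extend $\psi$ by pulling back from $S^1$. A circle with non-trivial holonomy has no twisted homology, so neither do $F\times S^1$ and $H\times S^1$. By Mayer--Vietoris, $\sign_\psi(W')=\sign_\psi(W)$. The reflection $t\mapsto-t$ extends over $H\times S^1$ by reflecting the circle. It reverses the orientation of $W'$, so $\sign(W')=0$.

The boundary of $W'$ consists of $M\times\{\pm2\}$ and $Z=\partial(Y'\times I)$, where $Y'=\nu\cup(E\times I)$ is obtained from $\nu$ by attaching $2$-handles along $\partial F$. Thus $Z$ is the double of $Y'$, and $\psi$ vanishes on the half $Y'\times\{-1\}$. There is one component of $Y'$ for each singular circle.
\begin{itemize}
\item For a straight circle, three $2$-handles are attached to a solid torus along parallel longitudes. This gives a $3$-sphere with three balls removed. Its double is $(S^1\times S^2)\#(S^1\times S^2)$, for which $\rho=0$.
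\item For a twisted circle, one $2$-handle is attached along a curve winding three times around the solid torus. This gives $\pm L(3,1)$ with a ball removed. Its double is $L(3,1)\#(-L(3,1))$, with $\psi=0$ on one summand. Here $|\rho|\leq1/3$ by \eqref{eq:rho1}.
\end{itemize}
Hence $|\rho(Z,\psi)|\leq s/3$, and the lemma follows from Theorem~\ref{thm:APS}(b) applied to $W'$.
\end{proof}

\begin{lemma}\label{lem:isotropic}
We have $|\sign_\psi(W)|\leq r$.
\end{lemma}

\begin{proof}
The level $N$ cuts $W$ into two halves, which deformation retract onto $M\times\{2\}$ and $M\times\{-2\}$. As $M$ is finitely covered by $S^3$, both halves have vanishing $H_1$ and $H_2$ with coefficients in $\C_\psi$. The Mayer--Vietoris boundary map
\[
\delta\colon H_2(W;\C_\psi)\longrightarrow H_1(N)
\]
is therefore an isomorphism. Geometrically, $\delta$ intersects a cycle with $N$. By Lemma~\ref{lem:homology} and Lefschetz duality, the intersection pairing $x\cdot y$ between $V$ and $H_1(N)$ is perfect. In particular $\dim H_2(W;\C_\psi)=\dim V$.

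Regard $x\in V_+$ as a $2$-chain in $N$. Its boundary is the copy $c_+\subset F_+$ of a $1$-cycle $c$ in $F$. Let $c_-$ be the copy of $c$ in $F_-$. Viewed as a twisted chain cut open along $c_+$, the product $c\times S^1$ has boundary $\pm(1-\omega^{\pm1})c_+$. So there is a constant $\lambda$, independent of $x$, for which
\[
\hat x=x+\lambda\,(c\times S^1)
\]
is a twisted cycle. Since $\hat x$ agrees with $x$ modulo $\partial W$, the intersection form of $W$ satisfies
\begin{equation}\label{eq:pairing}
\langle\hat x,\xi\rangle=\pm\,x\cdot\delta\xi\qquad\text{for all }\xi\in H_2(W;\C_\psi).
\end{equation}
In particular, $\hat x$ lies in the radical of the form only if $x=0$.

The part of $\hat x$ above $N$ is a multiple of the product of $c$ with a half circle. Hence $\delta\hat x$ is a linear combination of $c_+$ and $c_-$. Now $c_+=\partial x$ is zero in $H_1(N)$, and $c_-\subset F_-$ is disjoint from every $x'\in V_+$. By \eqref{eq:pairing}, $\langle\hat x',\hat x\rangle=0$ for all $x,x'\in V_+$.

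Thus the classes $\hat x$ form a totally isotropic subspace of dimension $\dim V_+$ that meets the radical trivially. The positive and negative indices of the form are then both at least $\dim V_+$, so
\[
|\sign_\psi(W)|\leq\dim V-2\dim V_+ .
\]
The same argument applies to $V_-$, and the average of the two bounds is $r$.
\end{proof}

\subsection{Edges of low degree}

We need only the following fact, which is also a consequence of \cite[Propositions~8 and~9]{JRT}.

\begin{lemma}\label{lem:degree}
An even edge that lies in no type $3$ tetrahedron has degree at least four.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:JR} it is enough to consider an even edge $e$ of degree three. The three tetrahedra around $e$ are not distinct, since otherwise a $(3-2)$-move would make $\mathcal T$ smaller. So some tetrahedron $\Delta$ is glued to itself along a triangle containing $e$.

As $M$ is orientable, the gluing is given by an odd permutation of the corners of $\Delta$. A transposition would create an edge of degree one. The permutation is therefore a $4$-cycle, and we may write the gluing as $v_0v_1v_2\mapsto v_1v_2v_3$. Then $\varphi$ takes a common value $a$ on $v_0v_1$, $v_1v_2$ and $v_2v_3$, and takes the values $a,a,2a$ on the sides of the glued triangle. One of these sides is $e$. Hence $a=0$ and $\Delta$ has type $3$.
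\end{proof}

\subsection{Component-wise verification}

\begin{proposition}\label{prop:count}
We have $3r\leq T$.
\end{proposition}

\begin{proof}
Fix a component $Q$ of $P_0$. Write $\Gamma^Q$, $\Gamma^Q_\pm$, $V^Q$ and $V^Q_\pm$ for the parts of $\Gamma$, $\Gamma_\pm$, $V$ and $V_\pm$ that belong to $Q$, and put $r_Q=\dim V^Q-\dim V^Q_+-\dim V^Q_-$. Among the connected pieces of $P_0$ listed in Table~\ref{tab:types}, suppose that $Q$ contains $A$, $B$, $C$ and $D$ pieces from tetrahedra of types $1$, $2$, $3$ and $4$. A type $1$ tetrahedron holds two pieces and every other tetrahedron holds one. Summing over $Q$, it is therefore enough to show that
\begin{equation}\label{eq:goal}
3r_Q\leq \frac A2+B+C+D .
\end{equation}

If $\Gamma^Q_-$ is empty then $V^Q=V^Q_+$, so $r_Q\leq0$ and we are done. The same holds with the signs exchanged. Assume then that both $\Gamma^Q_+$ and $\Gamma^Q_-$ are non-empty.

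The graph $\Gamma^Q$ has $B$ trivalent vertices and is a $1$-manifold elsewhere. It is obtained from $\Gamma^Q_+\sqcup\Gamma^Q_-$ by adding $D$ arcs. Thus
\[
-\frac B2=\chi(\Gamma^Q)=\chi(\Gamma^Q_+)+\chi(\Gamma^Q_-)-D .
\]
By Lemma~\ref{lem:homology}, we have $\chi(Q)\leq1$ and
\begin{equation}\label{eq:first}
r_Q\leq\dim V^Q=\chi(Q)-\chi(\Gamma^Q)=\chi(Q)+\frac B2 .
\end{equation}
Since $H_0(Q,\Gamma^Q_\pm)=0$, we also have $\dim V^Q_\pm\geq\chi(Q)-\chi(\Gamma^Q_\pm)$. Subtracting both of these from $\dim V^Q$ gives
\begin{equation}\label{eq:second}
r_Q\leq D-\chi(Q).
\end{equation}
Twice \eqref{eq:first} plus \eqref{eq:second} reads
\[
3r_Q\leq B+D+\chi(Q).
\]
This proves \eqref{eq:goal} unless $\chi(Q)=1$, $C=0$ and $A\leq1$.

In this last case, let $\mathfrak e$ be the number of even faces in $Q$. The cells of $P\setminus X$ that belong to $Q$ are these faces and $B/2$ edges, each of which joins two type $2$ tetrahedra. Hence $\mathfrak e-B/2=\chi(Q)-\chi(\Gamma^Q)=1+B/2$, that is, $\mathfrak e=B+1$. The degrees of the $\mathfrak e$ dual edges of $\mathcal T$ add up to $A+3B+D$, and each is at least four by Lemma~\ref{lem:degree}. Therefore
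\[
4(B+1)\leq A+3B+D,\qquad\text{and so}\qquad D\geq B+3 .
\]
Now \eqref{eq:first} gives $3r_Q\leq3+3B/2\leq B+D$, which proves \eqref{eq:goal}.
\end{proof}

\subsection{Summary}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
Lemmas~\ref{lem:cobordism} and~\ref{lem:isotropic} and Proposition~\ref{prop:twisted} give
\[
|\rho(M,\varphi)|\leq r+\frac s3\leq\frac{4r+1}{3}.
\]
Since $r$ is an integer, Proposition~\ref{prop:count} yields
\[
c(M)=T\geq3r\geq3\left\lceil\frac{3|\rho(M,\varphi)|-1}{4}\right\rceil .
\]
For $M=L(3n,1)$, the right-hand side is $3n-3$ by \eqref{eq:rho1}. For $M=L(3n,2)$ with $n$ odd, it is $3\lceil n/2-1\rceil=3(n-1)/2$ by \eqref{eq:rho2}. In both cases \eqref{eq:upper} supplies the matching upper bound.
\end{proof}

\section{Future Research}\label{sec:future}

The proof leaves two natural questions open.

\begin{enumerate}
\item Every minimal triangulation of $L(3n,1)$, $n\geq2$, gives equality throughout \eqref{eq:three}, and hence has $r=n-1$ and $s=n$. Does this force the triangulation to be layered? A positive answer would settle the uniqueness question raised in \cite{HS}.
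\item Does $|\rho(M,\alpha)|\leq(c(M)+1)/2$ hold for every lens space $M$ and every character $\alpha\colon\pi_1(M)\to U(1)$? For odd $p$, the space $L(p,1)$ has a character with $|\rho|=(p^2-1)/(2p)-1$. Such an inequality would therefore give $c(L(p,1))=p-3$ in the remaining cases, where $p\geq5$ is coprime to $6$.
\end{enumerate}

\end{document}
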